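\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title[Beyond the Coffman--Sethi bound]{Approximation ratio of rank-by-rank algorithms\\ for multi-processor scheduling:\\ beyond the Coffman--Sethi bound}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The LD algorithm of Coffman and Sethi approximately minimizes makespan over flowtime-optimal schedules on $m$ identical machines. Ravi and Tun\c{c}el proved that its worst-case ratio is $\frac{5m-2}{4m-1}$. We show that running LD three times, changing only the order of the first three ranks, gives a worst-case ratio of exactly $\frac{6m-2}{5m-1}$ for every $m\geq2$. We then show that the limit $6/5$ cannot be improved by any rule for ordering the ranks. Even if the best order is chosen for each instance, the worst-case ratio is $\frac65-\frac{H+o(1)}{5\ln m}$, where $H=\frac25\ln\frac52+\frac35\ln\frac53$. Three explicit orders attain this expansion in $O(n\log n)$ time. Our method also gives a short proof of the Coffman--Sethi bound.
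\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Suppose that $n$ independent jobs, with processing times $p_1\geq\cdots\geq p_n\geq0$, are to be processed without pre-emption on $m\geq2$ parallel identical machines. If job $j$ is completed at time $C_j$, then the two classical measures of the schedule are
\begin{itemize}
\item the \emph{makespan} $\max_jC_j$,
\item the \emph{total flowtime} $\sum_jC_j$.
\end{itemize}
The \emph{Flowtime-Makespan (FM)} problem asks for the smallest makespan $t^*$ among the schedules of minimum total flowtime. It is NP-hard \cite{BCS}.

After adding jobs of length zero, we may assume that $n=mk$ with $k\geq3$. The jobs $(r-1)m+1,\ldots,rm$ form \emph{rank} $r$. Up to interchanging equal jobs and moving jobs of length zero, a schedule is flowtime-optimal exactly when every machine processes one job of each rank, shortest first and without idle time \cite{CMM}. So it only remains to decide how each rank is distributed over the machines.

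A \emph{rank-by-rank algorithm} takes the ranks in some order. Within each rank, it gives the longest job to the least loaded machine, the second longest job to the second least loaded machine, and so on. Coffman and Sethi introduced two such algorithms: LI, with the order $k,k-1,\ldots,1$, and LD, with the order $1,2,\ldots,k$. They analyzed the first.

\begin{theorem}[Coffman and Sethi \cite{CS}]
The worst-case ratio of LI is $\frac{5m-4}{4m-3}$.
\end{theorem}

Their conjecture about the second was proved in 2015, building on the study of minimal counterexamples by Ravi, Tun\c{c}el and Huang \cite{RTH}.

\begin{theorem}[Ravi and Tun\c{c}el \cite{RT}]\label{thm:RT}
The worst-case ratio of LD is $\frac{5m-2}{4m-1}$.
\end{theorem}

Both ratios tend to $5/4$. We ask how much can be gained by choosing the order well. Let \emph{LD3} be the algorithm that returns the best of the schedules given by the three orders
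\[
(1,2,3,4,\ldots,k),\qquad(1,3,2,4,\ldots,k),\qquad(2,3,1,4,\ldots,k).
\]
The \emph{range} of a rank is the difference between its largest and smallest processing times. Let \emph{LD3*} be LD3 applied after renumbering the ranks in nonincreasing order of range. Like LD, both algorithms take $O(n\log n)$ time. Put $H:=\frac25\ln\frac52+\frac35\ln\frac53\approx0.673$.

\begin{center}
\fbox{\parbox{4.7in}{\underline{Main results} (Theorems \ref{thm:main} and \ref{thm:best}):\\[2pt]
For every $m\geq2$, the worst-case ratio of LD3 is
\[
\frac{6m-2}{5m-1}=\frac65-\frac{4}{5(5m-1)}.
\]
As $m\to\infty$, the worst-case ratio of LD3* and that of the best of all $k!$ orders are both
\[
\frac65-\frac{H+o(1)}{5\ln m}.
\]}}
\end{center}

The ratio of LD3 is attained by the following instance with $n=4m$. It is the bad instance for LD from \cite{RTH}, with a constant rank inserted.
\[
\begin{array}{ll}
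\text{rank 1: }\ 3m-2,\,3m-3,\,\ldots,\,2m-1;\qquad&\text{rank 3: }\ m,\,m,\,\ldots,\,m;\\
\text{rank 2: }\ 2m-1,\,2m-2,\,\ldots,\,m;&\text{rank 4: }\ m,\,0,\,\ldots,\,0.
\end{array}
\]
In each of the three orders, all loads equal $5m-2$ after three ranks, so the makespan is $6m-2$. On the other hand, we can give one machine the jobs $(2m-1,m,m,m)$ and the others the jobs $(2m-1+i,\,2m-i,\,m,\,0)$ for $1\leq i\leq m-1$. Then all loads equal $5m-1$, so $t^*=5m-1$.

Our approach does not use minimal counterexamples. We trace the most loaded machines backwards through the ranks and obtain an additive error bound for every order. The upper bound of Theorem \ref{thm:RT} follows in a few lines. We then assign weights to the machines of an optimal schedule, in the spirit of the weighting arguments of bin packing \cite{JDUGG}, to show that the three orders cannot all do badly. Finally, we show that an instance on which LD3* has ratio close to $6/5$ needs exponentially many machines, and we compute the rate of growth.

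To our knowledge, no list scheduling algorithm for FM was known to have a better ratio than LD when $m\geq3$. For $m=2$, Eck and Pinedo \cite{EP} proved the ratio $28/27$ for their algorithm LPT*, from which we borrow the idea of subtracting the smallest processing time in each rank. On two machines, LPT* is one of the three runs of LD3*, so LD3* inherits this bound. Sorting groups of $m$ jobs by range is also used in the SLACK rule \cite{DS} and in the balanced differencing method \cite{MAKLS}. Coffman and Yannakakis \cite{CY} study the generalization of FM in which the ranks are replaced by arbitrary groups of $m$ jobs. FM is also a special case of scheduling with bag constraints, for which approximation schemes are known \cite{DW,GJK}. These reach any ratio $1+\varepsilon$, by enumeration or integer programming, at a cost that is at least exponential in $1/\varepsilon$. Our subject, like that of \cite{CS,EP,RT}, is the exact performance of list scheduling.

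Section \ref{sec:2} contains definitions and the additive bound. We analyze LD3 in Section \ref{sec:3} and the best order in Section \ref{sec:4}. At the end of Section \ref{sec:4}, we note that FM has an approximation scheme with running time $O(n\log n)$ for fixed $\varepsilon$.

\section{Rank-by-rank algorithms, definitions and some properties}\label{sec:2}

Let $\lambda_r$ and $\mu_r$ be the largest and smallest processing times in rank $r$, and let $d_r:=\lambda_r-\mu_r$. Subtracting $\mu_r$ from the processing times in rank $r$ gives the \emph{column} $c^r$, with entries
\[
0=c^r_1\leq c^r_2\leq\cdots\leq c^r_m=d_r.
\]
This lowers the completion time of every machine by $\sum_r\mu_r$. From now on, the \emph{load} of a machine is the sum of its column entries. The optimal maximum load is $R:=t^*-\sum_r\mu_r$. The \emph{error} of a schedule is its makespan minus $t^*$, or equivalently its maximum load minus $R$.

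We fix an optimal schedule. Each of its $m$ machines gives a \emph{row} $v=(v_1,\ldots,v_k)$, where $v_r$ is the entry of column $r$ on that machine. Thus $\sum_rv_r\leq R$ for every row. Since $\mu_r\geq\sum_{s>r}d_s$, we have
\begin{equation}\label{eq:opt}
R\geq\max_rd_r\qquad\text{and}\qquad t^*\geq R+\sum_{r=1}^k(r-1)d_r.
\end{equation}
Renumbering the ranks so that $d_1\geq\cdots\geq d_k$ does not increase the last sum. So \eqref{eq:opt} also holds in the numbering used by LD3*.

For $a,b\in\mathbb R^m$, pair the $i$th largest entry of $a$ with the $i$th smallest entry of $b$, for each $i$. Let $a\oplus b$ be the vector of sums of these \emph{pairs}, in nonincreasing order. Note that $a\oplus b=b\oplus a$. The \emph{profile} of a partial schedule is its vector of loads in nonincreasing order. A rank-by-rank algorithm turns the profile $a$ into $a\oplus c^r$ when it schedules rank $r$. We write $x^+:=\max\{x,0\}$.

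The first part of the next lemma is classical. The monotonicity behind the second part is also used in \cite{RTH}.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[(a)]
\item For every $q$, the pairing in $a\oplus b$ minimizes the total of the $q$ largest pair sums, among all pairings of $a$ with $b$.
\item Omitting a set $S$ of columns from an order lowers the maximum load by at most $\sum_{r\in S}d_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If two pairs satisfy $a_i>a_j$ and $b_i>b_j$, exchange $b_i$ and $b_j$. The two new sums lie between the two old ones and have the same total, so the total of the $q$ largest sums does not increase. Finitely many exchanges lead to $a\oplus b$.

(b) The operation $\oplus$ is monotone in both arguments, when sorted vectors are compared entrywise. So raising all entries of $c^r$ to $d_r$, for each $r\in S$, does not lower the maximum load. A constant column only shifts the profile.
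\end{proof}

For the next lemma only, number the columns in the order in which they are scheduled. Let $a(r)$ be the profile after $r$ columns, with ties ordered so that the machine in position $i$ of $a(r-1)$ receives $c^r_i$. Put $\nu_k:=1$. For $r=k,k-1,\ldots,3$, let $\nu_{r-1}$ be the last position in $a(r-1)$ held by any of the first $\nu_r$ machines of $a(r)$, and put $b_r:=c^r_{\nu_{r-1}}$. Then $1=\nu_k\leq\cdots\leq\nu_2\leq m$.

\begin{lemma}\label{lem:trace}
Suppose that the error is at least $e>0$, and put $t_r:=R+e-\sum_{s>r}b_s$. Then $a_{\nu_r}(r)\geq t_r$ for $2\leq r\leq k$, and
\[
e\leq\left(1-\frac1m\right)\max_{r\geq3}d_r.
\]
\end{lemma}

\begin{proof}
We have $a_1(k)\geq t_k$. The machine in position $\nu_{r-1}$ of $a(r-1)$ receives $b_r$ and is then among the first $\nu_r$ machines. So the first assertion follows by downward induction.

Let $A_r:=\sum_{i\leq\nu_r}(a_i(r)-t_r)\geq0$. The first $\nu_{r-1}$ machines of $a(r-1)$ all have load at least $t_{r-1}$, and they include the first $\nu_r$ machines of $a(r)$. Summing their loads in excess of $t_{r-1}$ after column $r$ gives
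\[
A_{r-1}+\sum_{i\leq\nu_{r-1}}c^r_i\geq A_r+\nu_rb_r.
\]
Put $q:=\nu_2$. As $c^r_i\geq b_r$ for $i>\nu_{r-1}$, we obtain
\[
\sum_{i\leq q}c^r_i\geq A_r-A_{r-1}+(q-\nu_{r-1}+\nu_r)b_r.
\]
Now sum the loads of the $q$ rows with the largest values of $v_1+v_2$. By Lemma \ref{lem:basic}(a),
\[
qR\geq\sum_{i\leq q}a_i(2)+\sum_{r=3}^k\sum_{i\leq q}c^r_i
\geq q(R+e)+A_k-\sum_{r=3}^k(\nu_{r-1}-\nu_r)b_r.
\]
Since $b_r\leq d_r$, this yields $qe\leq(q-1)\max_{r\geq3}d_r$. Finally, $q\leq m$.
\end{proof}

We return to a numbering in which \eqref{eq:opt} holds.

\begin{lemma}\label{lem:wide}
Suppose that some order has error $e$. Then $t^*\geq sd_s+e$ for every $s\in\{2,\ldots,k\}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:basic}(a), no entry of $c^1\oplus c^s$ exceeds $R$. So $e\leq\sum_{r\notin\{1,s\}}d_r$, by Lemma \ref{lem:basic}(b). Now \eqref{eq:opt} gives $t^*\geq d_s+(s-1)d_s+e$.
\end{proof}

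These lemmas already prove the upper bound of Theorem \ref{thm:RT}. If LD has error $e>0$, then $d_s\geq\frac{m}{m-1}e$ for some $s\geq3$, by Lemma \ref{lem:trace}. Lemma \ref{lem:wide} gives $t^*\geq\frac{4m-1}{m-1}e$, that is, $1+e/t^*\leq\frac{5m-2}{4m-1}$.

\section{A proof of the worst-case ratio of LD3}\label{sec:3}

From now on, $\{i,j,l\}=\{1,2,3\}$, and \emph{run $i$} is the run of LD3 in which column $i$ comes third. We put $w:=\sum_{r\geq4}d_r$.

Let $e>0$. An index $q_i\in\{1,\ldots,m\}$ is an \emph{$e$-witness} for column $i$ if at least $q_i$ pairs of $c^j\oplus c^l$ have sum at least
\[
s_i:=R+e-\theta_i,\qquad\text{where }\theta_i:=c^i_{q_i}.
\]
If $(c^j\oplus c^l)\oplus c^i$ has an entry of size at least $R+e$, then an $e$-witness exists, by the definition of $\oplus$.

Suppose that we have $e$-witnesses $q_1,q_2,q_3$. Put
\[
g_i:=\theta_i-e,\qquad h_i:=R-\theta_i\geq0,\qquad\varphi_i:=\min\{e,\,2s_i-R\},
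\]
so that $s_i=e+h_i=R-g_i$. Sort the rows in nondecreasing order of $v_i$. Call the $q_i$th row the \emph{$i$th pivot}, and let $U_i$ be the set of the $m-q_i$ rows after it. Let $U:=U_1\cup U_2\cup U_3$. We give each row the weights
\[
f_i(v):=\min\{v_j,s_i\}+\min\{v_l,s_i\}-
\begin{cases}\varphi_i,&v\in U_i,\\ s_i,&v\notin U_i,\end{cases}
\qquad f:=f_1+f_2+f_3.
\]

\begin{lemma}\label{lem:sum}
For each $i$, we have $(m-1)g_i\geq e$ and $\sum_vf_i(v)\geq0$.
\end{lemma}

\begin{proof}
Consider the $q_i$ rows with the largest values of $v_j+v_l$. One of them has $v_i\geq\theta_i$. So Lemma \ref{lem:basic}(a) gives $q_is_i+\theta_i\leq q_iR$, which is the inequality $(q_i-1)g_i\geq e$.

Next, we claim that every pair of $c^j\oplus c^l$ has sum at least $\varphi_i$. Suppose that a pair $(a,b)$ has $a+b<\varphi_i$. Call an entry of column $j$ \emph{large} if it is at least $s_i-b$, and an entry of column $l$ \emph{large} if it is at least $s_i-a$. Every pair $(a',b')$ has $a'\leq a$ or $b'\leq b$, so every pair with sum at least $s_i$ contains a large entry. No row contains two large entries, because $2s_i-a-b>R$. Hence at least $q_i$ rows contain a large entry. Since $a,b<e$, large entries exceed $s_i-e=R-\theta_i$, so these rows have $v_i<\theta_i$. But at most $q_i-1$ entries of column $i$ are smaller than $\theta_i$. This contradiction proves the claim.

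Now $\min\{a,s_i\}+\min\{b,s_i\}\geq\min\{a+b,s_i\}$ for every pair $(a,b)$, and $\varphi_i\leq s_i$. So the entries of columns $j$ and $l$, truncated at $s_i$, total at least $q_is_i+(m-q_i)\varphi_i$. This is the second assertion.
\end{proof}

We say that the witnesses are \emph{separated} if $\theta_i+\theta_j>R$ for all $i\neq j$. In that case, no row has both $v_i\geq\theta_i$ and $v_j\geq\theta_j$. So the sets $U_i$ are disjoint, and the pivots are three distinct rows outside $U$.

\begin{lemma}\label{lem:rows}
\begin{enumerate}[(a)]
\item If $v\notin U_i$, then $f_i(v)\leq\min\{v_j,\,v_l,\,g_i-v_i\}$. If $v\in U_i$, then $f_i(v)\leq h_i-\varphi_i$.
\item If $v\notin U$, then $f(v)\leq g_1+g_2+g_3-R$.
\item Suppose that the witnesses are separated. If $v$ is the $i$th pivot, then $f(v)\leq-e+\min\{h_i,g_j,g_l\}$. If $v\in U_i$, then
\[
f(v)\leq R-2e+\left(\min\{g_j,g_l\}-g_i\right)^+.
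\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the definition and $v_j+v_l\leq R-v_i$. For (b), note that $f(v)\leq2R-s_1-s_2-s_3$.

For (c), let $v$ be the $i$th pivot or a row of $U_i$. Then $v\notin U_j\cup U_l$. By (a), $f_j(v)+f_l(v)$ is at most $v_l+v_j\leq h_i$. It is also at most $(g_j-v_j)+v_j=g_j$, and likewise at most $g_l$. For the pivot, $f_i(v)\leq g_i-\theta_i=-e$, as required. For $v\in U_i$, we get
\[
f(v)\leq h_i-\varphi_i+\min\{h_i,g_j,g_l\}.
\]
If $\varphi_i=e$, this is at most $R-2e+\min\{g_j,g_l\}-g_i$, since $h_i=R-e-g_i$. Otherwise $\varphi_i=2e+2h_i-R$, and it is at most $R-2e$.
\end{proof}

\begin{proposition}\label{prop:three}
If all three runs have error at least $e_0$, then
\[
3(e_0-w)\leq R+\left(1-\frac2m\right)\max\{d_2,d_3\}.
\]
\end{proposition}

\begin{proof}
We may assume that $e:=e_0-w>0$. By Lemma \ref{lem:basic}(b), each of the first three columns has an $e$-witness. The median of $\theta_1,\theta_2,\theta_3$ is at most $\max\{d_2,d_3\}$, so it suffices to prove the inequality with this median in place of the maximum. The new statement is symmetric in the three columns, and we relabel them so that $\theta_1\leq\theta_2\leq\theta_3$. With
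\[
\Delta:=R+\theta_2-3e=R-2e+g_2,
\]
we must show that $m\Delta\geq2\theta_2$. By Lemma \ref{lem:sum}, $g_i>0$ and $mg_i\geq\theta_i$.

If the witnesses are not separated, then $R\geq\theta_1+\theta_2$. So $\Delta\geq2g_2$, and we are done. Suppose that they are separated. Then $m\geq3$, and Lemma \ref{lem:rows} gives
\[
f\leq\Delta-g_1\ \text{ on }U,\qquad f\leq\Delta-h_1-h_3\ \text{ outside }U.
\]
We use these bounds for the $m-3$ rows that are not pivots.

\emph{Case 1: $m=3$ or $g_1\leq h_1+h_3$.} Since $h_3\leq h_2=\Delta+e-2g_2$, the pivots have total weight at most $-3e+g_2+2h_2=2\Delta-e-3g_2$. By Lemma \ref{lem:sum},
\[
0\leq(m-3)(\Delta-g_1)+2\Delta-e-3g_2.
\]
As $g_2\geq g_1$, it follows that $(m-1)\Delta\geq e+2g_2+(m-2)g_1$. In particular, $\Delta\geq g_1$. Adding the last two inequalities and using $(m-1)g_1\geq e$, we get $m\Delta\geq2e+2g_2=2\theta_2$.

\emph{Case 2: $m\geq4$ and $g_1>h_1+h_3$.} The pivots have total weight at most $-3e+h_1+h_2+h_3=\Delta-2\theta_2+h_1+h_3$. By Lemma \ref{lem:sum},
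\[
0\leq(m-2)\Delta-(m-4)(h_1+h_3)-2\theta_2.
\]
Hence $(m-2)\Delta\geq2\theta_2>0$, and again $m\Delta\geq2\theta_2$.
\end{proof}

\begin{theorem}\label{thm:main}
Both LD3 and LD3* return a flowtime-optimal schedule with makespan at most $\frac{6m-2}{5m-1}\,t^*$. For LD3, this bound is attained for every $m\geq2$.
\end{theorem}

\begin{proof}
Let $e>0$ be the smallest error of the three runs, and put $u:=\frac{m}{m-1}e$. It suffices to show that $t^*\geq4u+e=\frac{5m-1}{m-1}e$.

If $d_s\geq u$ for some $s\geq4$, this follows from Lemma \ref{lem:wide}. Otherwise, Lemma \ref{lem:trace}, applied to runs 2 and 3, gives $d_2,d_3\geq u$. Let $d:=\max\{d_2,d_3\}$, so that $d_2+2d_3\geq d+2u$. By \eqref{eq:opt} and Proposition \ref{prop:three},
\[
t^*\geq R+d+2u+3w\geq3e+\frac{2d}{m}+2u\geq3e+2(u-e)+2u=4u+e.
\]
The instance in Section \ref{sec:intro} shows that LD3 attains the bound.
\end{proof}

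\section{A proof of the worst-case ratio of the best order}\label{sec:4}

We begin with instances that defeat every order.

\begin{proposition}\label{prop:lower}
Let $m>33$ and $L:=\ln(m/33)$. There is an instance with $m$ machines and three ranks on which every order has ratio at least $\frac65-\frac{H}{5(L+H)}$.
\end{proposition}

\begin{proof}
Put $\beta:=\ln\frac52$, $\gamma:=\ln\frac53$, $y:=L+\beta$ and $z:=L+\gamma$. We build a forest whose nodes are labelled by pairs $(v_2,v_3)$. The roots are $(y,0)$ and $(0,z)$. A node with sum $V=v_2+v_3$ has a child $(V-\gamma,0)$ if $V>\gamma$, and a child $(0,V-\beta)$ if $V>\beta$.

The size $S(V)$ of the subtree at such a node satisfies $S(V)=1+S(V-\beta)+S(V-\gamma)$, where $S=0$ for nonpositive arguments. Since $\exp(-\beta)+\exp(-\gamma)=1$, induction gives $S(V)+1\leq\frac52\exp(V)$ for $V>-\beta$. So the number $G$ of nodes satisfies $2\leq G<11\exp(L)=m/3$.

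To these $G$ labels, add $G$ copies of $(y,z)$ and $m-2G$ copies of $(0,0)$. Complete each to a row by setting $v_1:=R-v_2-v_3$, where $R:=y+z$. The three jobs of a row have processing times $y+z+v_1$, $z+v_2$ and $v_3$. They lie in ranks 1, 2 and 3, because $v_2\leq y$ and $v_3\leq z$. All rows have the same total, so $t^*=2y+3z=5(L+H)$. It remains to show that the error is at least $L$, whichever column comes last.

Let column 3 come last. In $c^1\oplus c^2$, the $G$ zeros of column 1 are paired with $G$ copies of $y$. The remaining entries are those of the $m-G$ rows other than $(0,y,z)$. Among these rows, each one with $V>\gamma$ has its own child with $v_2=V-\gamma$. So the $q$th largest value of $v_2$ is at least the $q$th largest value of $V$, minus $\gamma$, for every $q$. Hence $m-G$ pairs have sum at least $R-\gamma$. One of them receives one of the $G+1$ copies of $z$ in column 3, and its load is at least $R+L$. The same argument, with $\beta$ and $y$, applies if column 2 comes last.

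Let column 1 come last. Since $2G+2\leq m$, the $G+1$ copies of $y$ and the $G+1$ copies of $z$ lie in distinct pairs of $c^2\oplus c^3$. One of these pairs receives one of the $m-2G$ copies of $R$ in column 1, and its load is at least $R+z>R+L$.
\end{proof}

The same forest shows that two prescribed orders cannot improve on the constant $5/4$. Replace the copies of $(y,z)$ by copies of $(0,0)$, and take $R:=y$. All entries now lie in $[0,y]$, so we may assign the three columns to the three ranks in any way, with offsets $2y$, $y$ and $0$. Then $t^*=4y$, and any two prescribed orders can both be made to have error at least $L$.

Next, we show that LD3* matches Proposition \ref{prop:lower}.

\begin{proposition}\label{prop:upper}
Every instance on which LD3* has error $1$ satisfies
\[
t^*\geq5+\frac{5H-o(1)}{\ln m},
\]
where the term $o(1)$ depends only on $m$.
\end{proposition}

\begin{proof}
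Let $m$ be large, and put $\tau:=5/\ln m$. Since $H<1$, we may assume that $t^*\leq5+\tau$. The ranks are numbered so that $d_1\geq\cdots\geq d_k$, and so $d_2\geq d_3>1$ by Lemma \ref{lem:trace}. Put $\delta:=d_2-1$. Proposition \ref{prop:three} gives $R+d_2+3w\geq3$, while \eqref{eq:opt} gives $R\geq d_2$ and $R+d_2+2d_3+3w\leq5+\tau$. Therefore
\begin{equation}\label{eq:range}
d_3\leq1+\tau,\qquad R\leq2+\tau-\delta-3w,\qquad2\delta+3w\leq1+\tau,\qquad w\leq\tfrac25.
\end{equation}

\emph{Step 1: choice of witnesses.} Apply Lemma \ref{lem:trace} to run $i$, with $e=1$. In the notation of that lemma, put $q_i:=\nu_2$, $n_i:=\nu_3\geq1$ and $w_i:=\sum_{r\geq4}b_r\leq w$. Define $\theta_i$ and $U_i$ from $q_i$ as in Section \ref{sec:3}, and write $W(v):=\sum_{r\geq4}v_r$. Then:
\begin{enumerate}
\item[(W1)] at least $q_i$ pairs of $c^j\oplus c^l$ have sum at least $R+1-w_i-\theta_i$;
\item[(W2)] at least $n_i$ rows outside $U_i$ have $v_i\geq1-w$;
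\item[(W3)] $\sum_v(w_i-W(v))^+\leq n_iw$.
\end{enumerate}
Property (W1) is the inequality $a_{\nu_2}(2)\geq t_2$. For (W2), the first $n_i$ machines of $a(3)$ have load at least $R+1-w$. They had load at most $R$ in $a(2)$, and they received entries among $c^i_1,\ldots,c^i_{q_i}$. Property (W3) holds because, for $r\geq4$, fewer than $\nu_{r-1}\leq n_i$ entries of column $r$ are smaller than $b_r$.

Let $D_i:=\sum_{v\notin U_i}v_i$, the total of the $q_i$ smallest entries of column $i$. Sum the inequality $v_j+v_l\leq R-W(v)-v_i$ over the $q_i$ rows with the largest values of $v_j+v_l$. By (W1), (W3) and Lemma \ref{lem:basic}(a),
\[
q_i(R+1-w_i-\theta_i)\leq q_i(R-w_i)+n_iw-D_i.
\]
By (W2) and $w\leq\frac25$, we have $D_i>0$ and $n_iw\leq\frac23D_i$. Hence
\begin{equation}\label{eq:D}
\theta_i>1\qquad\text{and}\qquad D_i\leq3m(\theta_i-1).
\end{equation}

\emph{Step 2: both $w$ and $\delta$ are at most $20\tau$.} By (W1), the $q_i$ are $(1-w)$-witnesses. We use the weights of Section \ref{sec:3} with $e=1-w$. If the witnesses are not separated, then $R>2$ by \eqref{eq:D}, and $\delta+3w<\tau$ by \eqref{eq:range}. So suppose that they are separated. We have $1<\theta_1\leq R$, $1<\theta_2\leq1+\delta$, $1<\theta_3\leq1+\tau$ and $R-2e\leq\tau-\delta-w$. Lemma \ref{lem:rows} and \eqref{eq:range} give
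\[
f\leq\begin{cases}
2\tau-\delta-w&\text{on }U_1\cup U_2,\\
\tau-w&\text{on }U_3,\\
\tau+\delta+3w-1\leq2\tau-\delta&\text{outside }U.
\end{cases}
\]
Since $\sum_vf(v)\geq0$, we have $w\leq2\tau$ or $\delta\leq2\tau$.

Suppose that $w\leq2\tau$. By Lemma \ref{lem:rows}(a), $f_3\leq g_3\leq\tau+w$ outside $U_3$. On $U_3$, by \eqref{eq:range},
\[
f_3\leq h_3-\varphi_3=\max\{R-\theta_3-e,\ \theta_3-2e\}\leq2\tau-\delta.
\]
Thus $f+f_3\leq3\tau-\delta$ on $U$, and $f+f_3\leq10\tau+\delta-1<0$ outside $U$. The sum of $f+f_3$ over all rows is nonnegative, so $\delta\leq3\tau$.

Suppose instead that $\delta\leq2\tau$. Outside $U$, we have $f_2\leq v_3$, $f_3\leq v_2$ and $f_1\leq v_2+v_3-s_1$, where $s_1\geq1-w\geq w$. On $U$, we have $f\leq2\tau-w$. So by \eqref{eq:D},
\[
0\leq\sum_vf(v)\leq m(2\tau-w)+2(D_2+D_3)\leq m(20\tau-w).
\]
This completes Step 2.

\emph{Step 3: a recurrence.} Put $\sigma:=20\tau$, $\beta:=\theta_2-1$ and $\gamma:=\theta_3-1$. We now know that $w\leq\sigma$, that $d_2,d_3\leq1+\sigma$, and that $0<\beta,\gamma\leq\sigma$. For a row $v$, write $V:=v_2+v_3$. Call the row
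\begin{itemize}
\item \emph{heavy} if $V>1+3\sigma$,
\item \emph{long} if it is not heavy and $\max\{v_2,v_3\}\geq1-\sigma$,
\item \emph{light} otherwise.
\end{itemize}
A long row has $\min\{v_2,v_3\}\leq4\sigma$. Let $K$ and $K'$ be the numbers of heavy and long rows, and put
\[
P:=2K+K'-|U_2|-|U_3|.
\]
Columns 2 and 3 together have at most $2K+K'$ entries of size at least $1-\sigma$. So (W2) gives $P\geq n_2+n_3\geq2$.

Let $N(x)$ be the number of rows with $V>x$, let $M(x)$ be the number of light rows with $V>x$, and let $N_i(x)$ be the number of rows with $v_i>x$. Let $E_i(\xi)$ be the number of rows with $w_i-W(v)>\xi$, and put $E:=E_2+E_3$. Then $E(\sigma)=0$, and $E(\sigma^2)\leq P/\sigma$ by (W3).

Fix $x\in[4\sigma,1-3\sigma)$ and $\xi\in\{\sigma,\sigma^2\}$. Call a pair of $c^1\oplus c^2$ \emph{high} if its sum is at least $R-w_3-\gamma$. By (W1), there are at least $m-|U_3|$ high pairs. If $v$ is a row and $b$ is an entry of column 2 with $v_1+b\geq R-w_3-\gamma$, then
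\begin{equation}\label{eq:high}
V\leq b+\gamma+w_3-W(v)\leq1+3\sigma.
\end{equation}
So the entry $v_1$ of a heavy row is too small to form a high pair with any entry of column 2. The same is then true of the $K$ smallest entries of column 1, whose partners are the $K$ largest entries of column 2. Thus at most $(N_2(x)-K)^+$ high pairs have $b>x$. By \eqref{eq:high}, at most $m-N(x+\gamma+\xi)+E_3(\xi)$ high pairs have $b\leq x$. Hence
\[
N(x+\gamma+\xi)\leq(N_2(x)-K)^++|U_3|+E_3(\xi).
\]
The left side counts all rows of $U_3$ and the third pivot. Taking $\xi=\sigma$, we see that $N_2(x)>K$, so the positive part can be dropped. Adding the corresponding inequality for run 2, we get
\[
N(x+\beta+\xi)+N(x+\gamma+\xi)+2K\leq N_2(x)+N_3(x)+|U_2|+|U_3|+E(\xi).
\]
Both arguments of $N$ are below $1-\sigma$, where $N=M+K+K'$. Also, $N_2(x)+N_3(x)\leq M(x)+M(2x)+2K+K'$. Therefore
\begin{equation}\label{eq:rec}
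M(x)+M(2x)\geq M(x+\beta+\xi)+M(x+\gamma+\xi)+P-E(\xi).
\end{equation}

\emph{Step 4: solving the recurrence.} We first claim that
\begin{equation}\label{eq:crude}
M(x)\geq\tfrac32M(x+2\sigma)+P\qquad\text{for }6\sigma\leq x<1-3\sigma.
\end{equation}
By \eqref{eq:rec} with $\xi=\sigma$, it suffices to show that $M(2x)\leq\frac12M(x+2\sigma)$. If $x\geq\frac23$, then $M(2x)=0$. For $x<\frac23$, downward induction in steps of $2\sigma$ gives $M(x+2\sigma)\geq\frac94M(x+6\sigma)\geq\frac94M(2x)$. This proves \eqref{eq:crude}. In particular, $M(x)\geq1$ for $x<1-3\sigma$.

Put $\eta:=\sqrt\sigma$. Applying \eqref{eq:crude} $\lfloor\eta/(2\sigma)\rfloor$ times, we get, for large $m$,
\begin{equation}\label{eq:decay}
M(x+\eta)+P\leq\sigma^2M(x)\qquad\text{for }6\sigma\leq x\leq1-3\sigma-\eta.
\end{equation}
Now let $2\eta\leq x\leq1-2\eta$, and put $\beta':=\beta+\sigma^2$ and $\gamma':=\gamma+\sigma^2$. By \eqref{eq:decay} at $x+2\sigma$, we have $M(2x)+P/\sigma\leq\sigma M(x+2\sigma)$. So \eqref{eq:rec} with $\xi=\sigma^2$, followed by the weighted arithmetic-geometric mean inequality, gives
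\begin{align*}
M(x)&\geq(1-\sigma)\left(M(x+\beta')+M(x+\gamma')\right)\\
&\geq(1-\sigma)\exp(H)\,M(x+\beta')^{2/5}M(x+\gamma')^{3/5}.
\end{align*}
Let $\Lambda:=5(H+\ln(1-\sigma))/(2\beta'+3\gamma')>0$. Then $\ln M(x)\geq\Lambda(1-2\eta-x)$ for $2\eta\leq x<1-3\sigma$. Indeed, this is trivial for $x\geq1-2\eta$, and it follows for smaller $x$ from the last display, by downward induction in steps of $\sigma^2$. Taking $x=2\eta$ gives $\ln m\geq\Lambda(1-4\eta)$. Since $\sigma=100/\ln m$, we conclude that
\begin{equation}\label{eq:rate}
2\beta+3\gamma\geq\frac{5H-o(1)}{\ln m}.
\end{equation}

\emph{Step 5: the sets $U_2$ and $U_3$ meet.} Suppose that they are disjoint. Their rows are heavy or long, so $|U_2|+|U_3|\leq K+K'$, and hence $K\leq P$. At most $P+M(\frac15)$ rows have both $v_2,v_3>\frac1{10}$. At least $M(\frac1{20})-M(\frac1{10})$ rows have both $v_2,v_3\leq\frac1{10}$. The second number is the larger, by \eqref{eq:decay}. So fewer than $m$ entries of columns 2 and 3 exceed $\frac1{10}$, and some pair of $c^2\oplus c^3$ has both entries at most $\frac1{10}$. As the pairs are oppositely ordered, every pair has an entry of size at most $\frac1{10}$.

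By (W1), at least $q_1$ of these pairs have sum at least $h_1+1-\sigma$, where $h_1=R-\theta_1\geq0$. Each of them contains an entry of size at least $h_1+\frac9{10}-\sigma>\frac45$. All entries are at most $1+\sigma$, so $h_1<\frac15$. A row with $v_2,v_3>\frac45$ is heavy, so $q_1\leq N(\frac45)+K$. On the other hand, a row with $V>\frac15$ has $v_1<\theta_1$, so $N(\frac15)<q_1$. Thus
\[
M(\tfrac15)-M(\tfrac45)=N(\tfrac15)-N(\tfrac45)<K\leq P,
\]
which contradicts \eqref{eq:decay}.

So some row lies in $U_2\cap U_3$, and $R\geq\theta_2+\theta_3$. By \eqref{eq:opt},
\[
t^*\geq R+d_2+2d_3\geq2\theta_2+3\theta_3=5+2\beta+3\gamma,
\]
and \eqref{eq:rate} completes the proof.
\end{proof}

\begin{theorem}\label{thm:best}
Let $\rho_m$ be the worst-case ratio, on $m$ machines, of the algorithm that tries all orders of the ranks and returns the best schedule. As $m\to\infty$, both $\rho_m$ and the worst-case ratio of LD3* equal
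\[
\frac65-\frac{H+o(1)}{5\ln m}.
\]
In particular, $6/5$ is the smallest ratio that a rank-by-rank algorithm can guarantee for all $m$.
\end{theorem}

\begin{proof}
Proposition \ref{prop:lower} gives the lower bound on $\rho_m$, and $\rho_m$ is at most the worst-case ratio of LD3*. An instance on which LD3* has positive error can be scaled so that the error is $1$. Its ratio is then $1+1/t^*$, and Proposition \ref{prop:upper} gives the upper bound. The last assertion follows from this and Theorem \ref{thm:main}.
\end{proof}

We have not determined $\rho_m$ exactly for fixed $m$. We close by noting that the barrier $6/5$ comes from the method and not from the running time. The argument is the standard rounding technique of Hochbaum and Shmoys \cite{HS}, combined with \eqref{eq:opt}. We use the following consequence of a theorem of Jansen and Rohwedder \cite{JR}. If $A$ is a $0/1$ matrix with $Q$ rows and distinct columns, then $2^{O(Q\log Q)}$ arithmetic operations suffice to find a nonnegative integer solution of $Ax=b$, or to decide that none exists.

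\begin{proposition}
For every integer $s\geq2$, a flowtime-optimal schedule with makespan at most $(1+4/s)t^*$ can be found with $O(n\log n)+2^{O(s\log^2s)}$ arithmetic operations.
\end{proposition}

\begin{proof}
Use the original numbering of the ranks, and add zero ranks so that $k\geq s$. Let $T:=\sum_r\lambda_r\leq\lambda_1+\sum_r\mu_r\leq2t^*$. Round each processing time in the first $s$ ranks up to the next number of the form $Ts^{-2}(1+1/s)^a$, with $a\geq0$ an integer. Classify these jobs by rank and rounded time. Since the ranks are consecutive intervals of the sorted list, there are $Q=O(s\log s)$ classes.

A machine takes one class from each of these ranks, so there are at most $2^Q$ types of machines. Whether the rounded jobs fit within a given makespan is a system $Ax=b$ as above, with one variable for each type that fits. By trying the total of every type as the makespan, we schedule the rounded jobs optimally. Distribute each of the other ranks arbitrarily, one job to a machine. The resulting makespan is at most
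\[
\left(1+\frac1s\right)\Bigl(t^*-\sum_{r>s}\mu_r\Bigr)+\frac Ts+\sum_{r>s}\lambda_r\leq\left(1+\frac3s\right)t^*+\sum_{r>s}d_r.
\]
The last sum is at most $t^*/s$, by \eqref{eq:opt}.
\end{proof}

\end{document}
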